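\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\last}{\mathrm{last}}

\title{The Keychain Problem via Discovery Times:\\ A Short Proof of the Reductions to Laminar Matching and Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deo-Campo Vuong, Kleinberg, Prasad, Xiao and Xu proved that the Keychain Problem with probabilistic scenarios reduces to Maximum Weight Laminar Matching, that the latter reduces to combinatorial auctions with XOS valuations, and that both reductions preserve approximation guarantees. We give a short proof of the full theorem that uses no outside results. The first reduction follows by comparing the \emph{discovery time}, the round in which the correct key is first tried, under policies and under matchings. The second needs only one recursion on the type sets.

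Discovery times also give a direct route from the Keychain Problem to an auction in which every valuation is an explicit list of at most $n$ clauses, where $n$ is the number of keys. This route uses neither laminar matchings nor dynamic programming. Finally, we derive the known $(1-1/e)$-approximation without any auction algorithm, and show that it can be improved for the Keychain Problem.
\end{abstract}

\section{Introduction}

An adaptive search problem often becomes manageable once its policies are described by static objects, as in Weitzman's solution of Pandora's problem~\cite{weitzman}. The \emph{Keychain Problem} of Deo-Campo Vuong, Kleinberg, Prasad, Xiao and Xu~\cite{keychain} is a recent example. A locksmith is shown keychains one at a time, tries at most one key from each, and scores whenever the lock opens. She has a joint prior on the sequence of keychains and the one correct key. The main theorem of~\cite{keychain} turns the design of her policy into a generalized matching problem, and then turns that problem into a combinatorial auction.

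A proof of this theorem has two things to do. It must compare matchings with all policies, including randomized and wasteful ones. It must also implement the three oracles that an auction algorithm may call. The original proof handles the first task by putting optimal policies into a normal form, using a Markov decision process. It handles the second by developing a class of set functions on forests. This paper shows that a direct argument suffices for each task.

\subsection{Example: Advisor Search Revisited}

Consider the introductory example of~\cite{keychain}. Keys $A$, $B$, $C$ are correct with probabilities $3/7$, $2/7$, $2/7$. There are three rounds. Every keychain holds all three keys, except that $A$ is missing from the second with probability $2/3$, independently of which key is correct. Table~\ref{tab:example} shows the policy recommended there, with its reward split according to where the correct key is found.

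\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
What has been seen & Key tried & $\Pr[\text{found here}]$ & Rounds won & Product\\
\midrule
Round 1 & $B$ & $6/21$ & $3$ & $18/21$\\
Round 2, $A$ present & $A$ & $3/21$ & $2$ & $6/21$\\
Round 3, $A$ was present & $C$ & $2/21$ & $1$ & $2/21$\\
Round 2, $A$ missing & $C$ & $4/21$ & $2$ & $8/21$\\
Round 3, $A$ was missing & $A$ & $6/21$ & $1$ & $6/21$\\
\bottomrule
\end{tabular}
\caption{The last column sums to the expected reward, $40/21$.}
\label{tab:example}
\end{table}

The first column does not record the outcomes of earlier attempts, because a locksmith who is still searching has seen only failures. Each row can be read as a weighted edge joining a key to a sequence of keychains, and this gives the matching. Each row can also be read as a buyer who purchases the scenarios in which the key is found there, and this gives our direct auction.

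\subsection{Overview of Results and Their Applications}

Our main contribution is a short proof of Theorem~1 of~\cite{keychain}, restated below as Theorem~\ref{thm:main}. It has two ingredients.
\begin{itemize}
\item \emph{Policies and matchings have the same discovery times.} The weight of a matching is a fixed function of its discovery times, and the same function bounds the reward of a policy. This one comparison replaces the Markov decision process, the exchange argument for exploitation, the class of admissible policies, and the calculation with conditional rewards.
\item \emph{A largest type set splits the others in two.} The resulting recursion answers all three kinds of oracle query. It needs no forest, no special treatment of equal type sets, and no backtracking.
\end{itemize}

Two further shortcuts are available for the uses to which the theorem is usually put. To get from keychains to auctions, one can skip laminar matching and the recursion altogether by selling scenarios (Proposition~\ref{prop:direct}). To get a $(1-1/e)$-approximation, one can skip the auction and round a linear program of polynomial size (Proposition~\ref{prop:lp}). We also show that the valuations arising from keychains are submodular, so a theorem of Feige and Vondr\'ak gives a ratio above $1-1/e$ (Proposition~\ref{prop:submodular}).

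\subsection{Related Work}

The closest work is~\cite{keychain}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. The two instances constructed in our proof are theirs, apart from edges of weight zero. What we simplify is the proof that these constructions work. Our recursion is the recurrence of their dynamic program, applied directly to the type sets, so the second half of our proof is closer to the original than the first. Simulating a policy on feedback consisting only of failures is a standard device. They use it for a different variant, in which the locksmith orders the keychains, and we use it in place of their appeal to the theory of Markov decision processes~\cite{puterman}.

The exchange of buyers and items in Proposition~\ref{prop:direct} parallels a construction of Chawla and Dang~\cite[Appendix D]{chawladang}, who turn welfare problems with coverage valuations into XOS auctions. Our observation is that the Keychain Problem has this coverage structure.

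In~\cite{keychain}, the ratio $1-1/e$ comes from an algorithm for XOS auctions~\cite{dns} that solves a linear program with exponentially many variables. Proposition~\ref{prop:lp} combines older rounding ideas instead. Laminar matching is a separable assignment problem in the sense of Fleischer, Goemans, Mirrokni and Sviridenko~\cite{fgms}, whose rounding also gives each contested item to the bin that values it most. Laying probabilities end to end and drawing one random point is systematic sampling~\cite{madow}. Related roundings appear in interval scheduling~\cite{bhatia} and in the warm-up algorithm of Naor, Srinivasan and Wajc for online matching~\cite{nsw}.

\subsection{Preliminaries on Notation}

We write $[n]=\{1,\dots,n\}$, and $u(S)=\sum_{j\in S}u_j$ for a vector $u$. The symbol $\perp$ stands for trying no key. For $\alpha\in(0,1]$ and $\epsilon\ge0$, an \emph{$(\alpha,\epsilon)$-approximation} returns a solution of value at least $\alpha\cdot\opt-\epsilon$.

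Each of our reductions maps an instance $I$ to an instance $I'$ in polynomial time, with two properties:
\begin{enumerate}
\item[(a)] every solution of $I'$ can be converted in polynomial time into a solution of $I$ of at least the same value;
\item[(b)] $\opt(I')\ge\opt(I)$.
\end{enumerate}
Such a reduction is \emph{approximation-preserving}: for all $\alpha$ and $\epsilon$, it turns an $(\alpha,\epsilon)$-approximation for $I'$ into one for $I$. This includes guarantees that hold in expectation or with a given probability.

\section{The Keychain Problem: Setting and a Preliminary Observation}

An instance consists of keys $[n]$, a finite set $\calS$ of \emph{scenarios}, and a prior $p$ on $\calS$. Scenario $s$ specifies nonempty keychains $C_1(s),\dots,C_{m(s)}(s)\subseteq[n]$ and a correct key $k^*(s)\in[n]$. Put $m=\max_s m(s)$. A hidden scenario $s$ is drawn from $p$. In round $t\le m(s)$ the locksmith sees $C_t(s)$, plays some $k_t\in C_t(s)\cup\{\perp\}$, and is told whether $k_t=k^*(s)$. If so, she earns $1$. The goal is a policy $\pi$ whose expected total reward $r(\pi)$ is as large as possible.

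A deterministic policy is a function from the keychains and feedback seen so far to the next play. We let it play $\perp$ on histories that cannot occur. A randomized policy becomes deterministic once its random bits are fixed, so its reward is an average of rewards of deterministic policies. Hence $\opt$ is the best reward of a deterministic policy.

The \emph{discovery time} $d_\pi(s)$ of a deterministic policy $\pi$ is the first round in which it plays $k^*(s)$ in scenario $s$, or $\infty$ if there is none. Define the nonincreasing function
\[
g_s(t)=\bigl|\{\tau : t\le\tau\le m(s),\ k^*(s)\in C_\tau(s)\}\bigr|,\qquad g_s(\infty)=0 .
\]
We say that $\pi$ \emph{exploits} if, after a success, it plays the successful key whenever that key is available.

\begin{observation}\label{obs:discovery}
Every deterministic policy satisfies $r(\pi)\le\sum_s p_s\,g_s(d_\pi(s))$, with equality if it exploits.
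\end{observation}

\begin{proof}
In scenario $s$ the policy can score only in the rounds counted by $g_s(d_\pi(s))$. If it exploits, it scores in all of them.
\end{proof}

\section{Reductions for Probabilistic Chain Orders}

\subsection{The Two Target Problems and the Main Result}

\begin{definition}[XOS Combinatorial Auctions]
Each buyer $i$ has a valuation $v_i$ on sets of items that is a maximum of nonnegative additive functions, called \emph{clauses}. In particular $v_i$ is normalized and monotone. The task is to partition the items into bundles $S_i$ maximizing the welfare $\sum_i v_i(S_i)$. Each valuation is accessed through three oracles.
\begin{itemize}
\item \emph{Value:} given $S$, return $v_i(S)$.
\item \emph{Supporting prices:} given $S$, return a vector $q$ vanishing outside $S$ such that $q(S)=v_i(S)$ and $q(B)\le v_i(B)$ for every $B$.
\item \emph{Demand:} given prices $q\ge0$, return a set $D$ maximizing $v_i(D)-q(D)$.
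\end{itemize}
\end{definition}

\begin{definition}[Maximum Weight Laminar Matching, MWLM~\cite{keychain}]
The input is a bipartite graph $(L\cup R,E)$, edge weights $w$, and a set $T_j$ of \emph{types} for each $j\in R$. Any two type sets are nested or disjoint. For a type $s$, let $R(s)=\{j\in R: s\in T_j\}$. A set $M\subseteq E$ is a \emph{laminar matching} if, for every type $s$, its edges into $R(s)$ form a matching. The task is to find a laminar matching of maximum weight.
\end{definition}

Deleting an edge from a laminar matching leaves a laminar matching, so we may discard edges of negative weight. We may also assume that every type set is nonempty.\footnote{A node with no types is unconstrained. Replace it by one right node for each of its edges, each with a fresh type of its own. The feasible edge sets and their weights do not change.}

\begin{theorem}[Deo-Campo Vuong, Kleinberg, Prasad, Xiao and Xu~\cite{keychain}]\label{thm:main}
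There are polynomial-time approximation-preserving reductions
\begin{enumerate}
\item[(i)] from the Keychain Problem with probabilistic scenarios to MWLM, and
\item[(ii)] from MWLM to XOS Combinatorial Auctions, with all three oracles implemented in polynomial time.
\end{enumerate}
Part (ii) applies to every MWLM instance. Starting from a Keychain instance, both reductions run in time polynomial in $n$, $m$ and $|\calS|$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

\subsection*{Step 1: Policies and Matchings Have the Same Discovery Times}

An \emph{information set} is a prefix $o_t(s)=(C_1(s),\dots,C_t(s))$ with $1\le t\le m(s)$. Let $\calO$ be the set of distinct information sets. For $o\in\calO$, write $|o|$ for its length, $\last(o)$ for its final keychain, and $T_o$ for the set of scenarios that begin with $o$.

\begin{lemma}\label{lem:keychain}
The Keychain Problem reduces to MWLM with properties (a) and (b).
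\end{lemma}

\begin{proof}
Take $L=[n]$ and $R=\calO$, with type sets $T_o$. If two of these sets share a scenario, then one information set is a prefix of the other, so the sets are nested. For each $k\in\last(o)$, include the edge $(k,o)$ with weight
\[
w_{k,o}=\sum_{s\in T_o:\ k^*(s)=k}p_s\,g_s(|o|).
\]
There are at most $m|\calS|$ right nodes, so the construction takes polynomial time.

Here $R(s)=\{o_1(s),\dots,o_{m(s)}(s)\}$. So for a laminar matching $M$ and a scenario $s$, at most one round $t$ has $(k^*(s),o_t(s))\in M$. Call this round $d_M(s)$, and put $d_M(s)=\infty$ if there is none. Grouping the terms of $w(M)$ by scenario gives
\begin{equation}\label{eq:weight}
w(M)=\sum_s p_s\,g_s(d_M(s)).
\end{equation}

(a) Given $M$, play the key matched to the current information set, or $\perp$ if there is none, until the lock opens. Then exploit. This policy has discovery times $d_M$, so its reward is $w(M)$ by Observation~\ref{obs:discovery} and~\eqref{eq:weight}.

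(b) Given a deterministic policy $\pi$, let $\kappa(o)$ be its play in the last round of $o$ when it is told that all earlier rounds failed. Let $M$ contain $(\kappa(o),o)$ whenever $\kappa(o)$ is a key and differs from $\kappa(o')$ for every proper prefix $o'$ of $o$. Each information set receives at most one key, and no key is repeated along a scenario, so $M$ is a laminar matching. In scenario $s$, the policy plays $\kappa(o_t(s))$ in every round $t$ up to and including its first success. Thus $d_\pi(s)$ and $d_M(s)$ both equal the first $t$ with $\kappa(o_t(s))=k^*(s)$, or $\infty$ if there is none. By Observation~\ref{obs:discovery} and~\eqref{eq:weight}, $r(\pi)\le w(M)$.
\end{proof}

\subsection*{Step 2: Splitting at a Largest Type Set}

Now fix any MWLM instance. Call $A\subseteq R$ an \emph{antichain} if the type sets of its members are pairwise disjoint. An edge set is a laminar matching exactly when the neighborhoods it gives to the left nodes are pairwise disjoint antichains.

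\begin{lemma}\label{lem:antichain}
Given $U\subseteq R$ and $u\in\R^R$, an antichain $A\subseteq U$ maximizing $u(A)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
If $U=\emptyset$, return $\emptyset$. Otherwise choose $j\in U$ with $|T_j|$ largest. Every other node of $U$ has its type set either inside $T_j$ or disjoint from it. Call these two groups $U_{\mathrm{in}}$ and $U_{\mathrm{out}}$. The antichains in $U$ are exactly the unions of an antichain in $U_{\mathrm{out}}$ with either $\{j\}$ or an antichain in $U_{\mathrm{in}}$. So solve both groups recursively, and return the answer for $U_{\mathrm{out}}$ together with the heavier of $\{j\}$ and the answer for $U_{\mathrm{in}}$. Each node is chosen as $j$ once, so there are $|U|$ calls on nonempty sets.
\end{proof}

\subsection*{Step 3: From Laminar Matching to Auctions}

\begin{lemma}\label{lem:auction}
MWLM reduces to XOS Combinatorial Auctions with properties (a) and (b), and with polynomial-time oracles.
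\end{lemma}

\begin{proof}
The buyers are $L$ and the items are $R$. Put $w_{i,j}=0$ for non-edges, write $w_i=(w_{i,j})_{j\in R}$, and define
\[
v_i(S)=\max\{w_i(A): A\subseteq S\text{ is an antichain}\}.
\]
Subsets of antichains are antichains, so $v_i$ is XOS, with one clause $S\mapsto w_i(A\cap S)$ for each antichain $A\subseteq R$.

Lemma~\ref{lem:antichain} with $U=S$ and $u=w_i$ finds an antichain $A_i(S)$ attaining $v_i(S)$. Its weight answers the value query, and its clause gives supporting prices. For a demand query, the lemma with $U=R$ and $u=w_i-q$ finds an antichain $D$. This set is in demand, since for every $S$,
\[
v_i(S)-q(S)\ \le\ u(A_i(S))\ \le\ u(D)\ \le\ v_i(D)-q(D).
\]

(a) Given an allocation $(S_i)$, the edges $(i,j)\in E$ with $j\in A_i(S_i)$ form a laminar matching of weight $\sum_i v_i(S_i)$.

(b) Given a laminar matching $M$, give each buyer its neighbors in $M$, and hand out the other items arbitrarily. The welfare is at least $w(M)$.
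\end{proof}

Lemmas~\ref{lem:keychain} and~\ref{lem:auction} are parts (i) and (ii) of Theorem~\ref{thm:main}. The proof is complete.

\subsection{Beyond Theorem \ref{thm:main}: Shortcuts and Applications}

Nothing in this subsection is needed for the proof above.

\subsubsection{A Direct Auction with Explicit Clauses}

Composing the two reductions gives valuations defined by as many clauses as there are antichains. If information sets buy scenarios instead, then $n$ clauses per buyer suffice. The rule that an item is sold only once then expresses the fact that the correct key is discovered only once.

\begin{proposition}\label{prop:direct}
There is a polynomial-time approximation-preserving reduction from the Keychain Problem with probabilistic scenarios to XOS Combinatorial Auctions in which each valuation is given as a list of at most $n$ clauses.
\end{proposition}

\begin{proof}
The buyers are $\calO$ and the items are $\calS$. Buyer $o$ has one clause for each $k\in\last(o)$. This clause values scenario $s$ at $p_s\,g_s(|o|)$ if $s\in T_o$ and $k^*(s)=k$, and at zero otherwise. Every query is answered by scanning the clauses. For a demand query, each clause takes the items that it values above their price, and the most profitable clause wins.

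(a) Given an allocation, let $k_o$ be the key of a best clause for the bundle of $o$. Play $k_o$ at information set $o$ until the lock opens, and then exploit. If scenario $s$ contributes $p_s\,g_s(|o|)$ to the value of buyer $o$, then its discovery time is at most $|o|$, so it contributes at least as much to the reward. Each scenario lies in one bundle, so the reward is at least the welfare.

(b) Given a deterministic policy $\pi$, sell each scenario with $d_\pi(s)<\infty$ to the information set at which its key is discovered. The scenarios sold to $o$ all have the same correct key, namely the key $\kappa(o)$ that $\pi$ plays at $o$ after only failures. One clause therefore counts them all. However the remaining scenarios are allocated, the welfare is at least $\sum_s p_s\,g_s(d_\pi(s))\ge r(\pi)$.
\end{proof}

\subsubsection{The Ratio \texorpdfstring{$1-1/e$}{1-1/e} without Auctions}

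\begin{proposition}\label{prop:lp}
MWLM, and hence the Keychain Problem with probabilistic scenarios, has a deterministic polynomial-time $(1-1/e)$-approximation.
\end{proposition}

\begin{proof}
Put $x_{i,j}=0$ for non-edges, and maximize $\sum_{i,j}w_{i,j}x_{i,j}$ over $x\ge0$ subject to
\[
\sum_{i\in L}x_{i,j}\le1\quad\text{for all }j\in R,
\qquad
\sum_{j\in R(s)}x_{i,j}\le1\quad\text{for all }i\in L\text{ and all types }s.
\]
Every laminar matching is feasible, so an optimal $x$ has value at least $\opt$.

List $R$ in order of nonincreasing $|T_j|$. Let $c_{i,j}$ be the sum of $x_{i,j'}$ over the earlier nodes $j'$ with $T_{j'}\supseteq T_j$, and put $I_{i,j}=[c_{i,j},\,c_{i,j}+x_{i,j})$. For any $s\in T_j$, these nodes $j'$ are exactly the earlier nodes of $R(s)$. So for fixed $i$ and $s$, the intervals $I_{i,j}$ with $j\in R(s)$ lie end to end inside $[0,1)$.

Each left node $i$ draws an independent uniform $\theta_i\in[0,1)$ and proposes to every $j$ with $\theta_i\in I_{i,j}$. Each right node keeps its heaviest proposal, if it has any. A left node proposes at most once in each $R(s)$, so the result is a laminar matching. Node $j$ receives proposals independently with probabilities $x_{i,j}$, so the expected weight that it keeps is
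\begin{equation}\label{eq:round}
\int_0^\infty\Bigl(1-\prod_{i:\,w_{i,j}>z}(1-x_{i,j})\Bigr)dz
\ \ge\ \Bigl(1-\frac1e\Bigr)\int_0^\infty\sum_{i:\,w_{i,j}>z}x_{i,j}\,dz
\ =\ \Bigl(1-\frac1e\Bigr)\sum_i w_{i,j}x_{i,j}.
\end{equation}
Here we used $1-x\le e^{-x}$, and $1-e^{-y}\ge(1-1/e)y$ for $y\in[0,1]$. Summing over $j$ gives the guarantee in expectation.

To remove the randomness, fix the $\theta_i$ one at a time without lowering the conditional expectation. The endpoints of the intervals $I_{i,j}$ leave at most $2|R|+1$ choices to compare for each $i$. The conditional expectation is the sum over $j$ of the left side of~\eqref{eq:round}, with $x_{i,j}$ replaced by the indicator of $\theta_i\in I_{i,j}$ for each fixed $i$. It can be computed in polynomial time because the integrand is a step function.
\end{proof}

\subsubsection{A Better Ratio for Keychains}

The valuations of Lemma~\ref{lem:auction} need not be submodular, as an example in~\cite{keychain} shows. Those that come from keychains always are, so the following result applies to them.

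\begin{fact}[Feige and Vondr\'ak~\cite{fv}]\label{fact:fv}
There are an absolute constant $\delta>0$ and a randomized polynomial-time algorithm that, given value and demand oracles for normalized monotone submodular valuations, finds an allocation of expected welfare at least $(1-1/e+\delta)\cdot\opt$.
\end{fact}

\begin{proposition}\label{prop:submodular}
For some absolute constant $\delta>0$, the Keychain Problem with probabilistic scenarios has a randomized polynomial-time $(1-1/e+\delta)$-approximation in expectation.
\end{proposition}

\begin{proof}
Compose Lemmas~\ref{lem:keychain} and~\ref{lem:auction}. We claim that the valuation of key $k$ is
\[
v_k(S)=\sum_{s:\ k^*(s)=k}p_s\,\max\{g_s(t): o_t(s)\in S,\ k\in C_t(s)\},
\]
where an empty maximum is zero. An antichain contains at most one prefix of each scenario, which gives ``$\le$''. For ``$\ge$'', let $S'=\{o\in S:k\in\last(o)\}$, and take the members of $S'$ that have no proper prefix in $S'$. They form an antichain that contains the earliest member of $S'$ along each scenario. This antichain attains every maximum, since $g_s$ is nonincreasing.

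Each summand is a unit-demand function of $S$, so $v_k$ is submodular. Lemma~\ref{lem:auction} supplies the oracles required by Fact~\ref{fact:fv}.
\end{proof}

\section{Concluding Discussion and Future Directions}

With one correct key, the reward available to the locksmith depends only on when she finds it. This fact gives both the reduction to laminar matching and the direct auction. It also covers rounds with nonnegative weights, since one can let $g_s(t)$ add up the weights of the rounds that it now counts.

The direct auction relies on earlier discovery always being at least as good. General MWLM weights lack this property, and we do not know a comparably simple reduction from general MWLM to auctions with explicitly listed clauses. Such a reduction would remove Lemma~\ref{lem:antichain} from the proof of Theorem~\ref{thm:main}. We have also not tried to optimize the approximation ratio. The online rounding schemes of~\cite{nsw} are natural candidates for improving the rounding in Proposition~\ref{prop:lp}.

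\begin{thebibliography}{10}

\bibitem{bhatia}
R.~Bhatia, J.~Chuzhoy, A.~Freund, and J.~Naor.
Algorithmic aspects of bandwidth trading.
\emph{ACM Transactions on Algorithms}, 3(1), 2007.

\bibitem{chawladang}
S.~Chawla and T.~Dang.
Single-sample prophet inequalities: A combinatorial to single-item reduction.
arXiv:2610.03660, 2026.

\bibitem{keychain}
R.~N. Deo-Campo Vuong, R.~Kleinberg, A.~Prasad, E.~Xiao, and H.~Xu.
The Keychain Problem: On minimizing the opportunity cost of uncertainty.
arXiv:2509.06187, 2025.

\bibitem{dns}
S.~Dobzinski, N.~Nisan, and M.~Schapira.
Approximation algorithms for combinatorial auctions with complement-free bidders.
\emph{Mathematics of Operations Research}, 35(1):1--13, 2010.

\bibitem{fv}
U.~Feige and J.~Vondr\'ak.
The submodular welfare problem with demand queries.
\emph{Theory of Computing}, 6(11):247--290, 2010.

\bibitem{fgms}
L.~Fleischer, M.~X. Goemans, V.~S. Mirrokni, and M.~Sviridenko.
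Tight approximation algorithms for maximum separable assignment problems.
\emph{Mathematics of Operations Research}, 36(3):416--431, 2011.

\bibitem{madow}
W.~G. Madow.
On the theory of systematic sampling, II.
\emph{Annals of Mathematical Statistics}, 20(3):333--354, 1949.

\bibitem{nsw}
J.~Naor, A.~Srinivasan, and D.~Wajc.
Online dependent rounding schemes for bipartite matchings, with applications.
In \emph{SODA}, 2025. arXiv:2301.08680.

\bibitem{puterman}
M.~L. Puterman.
\emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}.
Wiley, 1994.

\bibitem{weitzman}
M.~L. Weitzman.
Optimal search for the best alternative.
\emph{Econometrica}, 47(3):641--654, 1979.

\end{thebibliography}

\end{document}
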